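# Nearest-Neighbor Decoding without Rate Loss under Transceiver Distortion, with Applications

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over a channel with transceiver distortion, Gaussian codebooks and nearest-neighbor decoding achieve a generalized mutual information (GMI) that is usually smaller than the mutual information, even with optimal output processing and codeword scaling. We show that an all-pass transmit filter and a decision-feedback equalizer remove this loss. For one explicit sequence of filters, chosen independently of the channel, the GMI converges to the Gaussian-input mutual information of every memoryless channel. No regularity assumption is needed. Adding a scalar compander gives the Shannon capacity. For clipping and quantization, a gap of $\epsilon$ requires only $O(\log^3(1/\epsilon))$ filter sections. A second choice of filter admits an explicit equalizer whose number of operations per symbol is polynomial in $1/\epsilon$. With an interleaver, the result extends to channels with memory, including super-Nyquist sampling.

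## I. Introduction

Amplifiers saturate and converters quantize, yet most systems keep the codes and the Euclidean decoder that were designed for a linear Gaussian channel. We ask how much rate this choice must cost.

In [1], Zhang evaluated the GMI of the Gaussian codebook ensemble under nearest-neighbor decoding, for an arbitrary memoryless distortion. With input $X\sim\mathcal N(0,1)$ and output $W$, his main result is the rate

$$\frac12\log\frac1{1-\Delta},\qquad \Delta=\frac{(\mathbf E[XW])^2}{\mathbf E[W^2]}.\tag{1}$$

This extends Lapidoth's result for additive noise [2]. For a binary symmetric quantizer, (1) never exceeds $0.7302$ bits per channel use, although $I(X;W)$ tends to one bit at high signal-to-noise ratio (SNR).

Later work raised (1) by processing the output. In [3], replacing $W$ by $\mathbf E[X|W]$ gave the rate $\frac12\log(1/\mathrm{mmse}(X|W))$. In [4], Wang and Zhang also let the codeword scaling depend on the output. The optimum of this generalized rule, refined and extended to blocks in [5], is in the real scalar case at most

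$$\frac12\,\mathbf E\log\frac1{\mathrm{var}(X|W)}.\tag{2}$$

The difference between $I(X;W)$ and (2) is the mean relative entropy between the posterior law of $X$ and its Gaussian fit. A loss therefore remains whenever the posterior is not Gaussian. Other constellations were treated in [6], and Gaussian rate splitting for fading channels in [7]. Capacity can of course be approached with other architectures, such as multilevel codes [8] or spatially coupled sparse superposition codes [9].

Our central result is that $\Delta$ in (1) can be raised arbitrarily close to $1-e^{-2I(X;W)}$, which is the largest possible value. We keep the Gaussian ensemble, one code symbol per channel use, and the unweighted nearest-neighbor rule. We add a time-invariant all-pass filter at the transmitter, and we let the output processing use codewords that have already been decoded. The channel input remains white and Gaussian. Neither addition alone improves on the rate of [3].

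Three further results follow. First, the equalizer can be built from linear filters and memoryless nonlinearities. Second, we bound the filter size needed for clipping and quantization. Finally, we achieve the full Gaussian-input information rate of oversampled channels, which addresses a question in the conclusions of [1] about processing super-Nyquist samples more effectively.

Several ideas are borrowed. For linear Gaussian channels, the losslessness of decision feedback is due to Cioffi *et al.* [10], and we use the codeword interleaving of Guess and Varanasi [11]. Repeatedly combining independent copies of a channel is Arıkan's idea [12]. Closest to our analysis, Ma *et al.* [13] proved under smoothness assumptions that successive conditional laws under the Hadamard transform become Gaussian, with a variance that depends on the coordinate. Here we need a common variance and a bound that is uniform over all channels. Kanter [14] bounded the gain of nonlinear over linear prediction for moving averages. Our filters are cascades of Schroeder's all-pass sections [15].

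Section II presents the framework and the main result, and Section III the explicit equalizer. Sections IV, V and VI treat transmit-side distortion, output quantization and super-Nyquist sampling. Section VII concludes. The proofs are in the Supplementary Material.

## II. General Framework for Memoryless Channels

The channel is

$$W_t=f(X_t,Z_t),\tag{3}$$

where the $Z_t$ are i.i.d. $\mathcal N(0,\sigma^2)$ and $f$ is any measurable map into a standard Borel space. Every memoryless channel with real input and such an output space has this form. We normalize the input power to one, so $\mathrm{SNR}=1/\sigma^2$. Logarithms are natural. The letter $N$ denotes an independent standard Gaussian variable. The letters $C$ and $c$ denote positive absolute constants whose values may change from line to line.

The code symbols $U_t$ are i.i.d. $\mathcal N(0,1)$. The transmitter sends

$$X_t=\sum_{k\ge0}h_kU_{t-k},$$

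where $H(z)=\sum_k h_kz^{-k}$ is stable, rational and all-pass. Thus the $X_t$ are also i.i.d. $\mathcal N(0,1)$.

An *equalizer* is a time-invariant estimate $V_t$ of $U_t$, computed from the output sequence $\mathbf W$ and the past symbols $U_{<t}$. Its least possible mean-square error is

$$D(H)=\mathrm{mmse}(U_0\mid \mathbf W,U_{<0}).$$

To make the past symbols available, we interleave $K$ codewords, drawn from independent Gaussian codebooks of the same length $n$ and the same rate. Frame $k$ consists of a fixed number of known Gaussian pilots, followed by the $k$-th symbol of each codeword. The codewords are decoded in order. Each is decoded by one search minimizing $\sum_t(V_t-\Delta u_t)^2$ over its codebook, where $t$ runs over its positions and $\Delta$ is a constant. Supplementary Material A shows that this achieves every rate below

$$I_{\rm GMI}(H)=\frac12\log\frac1{D(H)}=\frac12\log(1+\mathrm{SNR}_e),\qquad \mathrm{SNR}_e=\frac1{D(H)}-1.\tag{4}$$

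We use the filters

$$H(z)=\prod_{j=0}^{m-1}G\big(z^{L^j}\big),\qquad G(z)=\frac{a-z^{-1}}{1-az^{-1}},\tag{5}$$

with $0<a<1$ and an integer $L\ge2$. To state a bound valid for all channels, put

$$I_\Gamma=I(\sqrt\Gamma X+N;W),\qquad X\sim\mathcal N(0,1).$$

By data processing and lower semicontinuity, $I_\Gamma\uparrow I(X;W)$ as $\Gamma\to\infty$.

**Proposition 1.** *Let $H$ be the filter (5) with $a=1/\sqrt2$ and $m=L^3$. For every channel (3), every $L\ge2$ and every $\Gamma\ge1$,*

$$I_\Gamma-C\,\Gamma^2e^{-cL}\ \le\ I_{\rm GMI}(H)\ \le\ I(X;W).\tag{6}$$

*In particular, as $L\to\infty$,*

$$I_{\rm GMI}(H)\to I(X;W),\qquad \mathrm{SNR}_e\to e^{2I(X;W)}-1,$$

*whether or not $I(X;W)$ is finite.*

The proof, in Supplementary Material B, follows the function

$$F(\gamma)=\exp\{2I(U_0;\sqrt\gamma U_0+N\mid\mathbf W,U_{<0})\}.$$

This function is concave, a conditional form of Costa's inequality [16]. Its slope at zero is $D(H)$, and its slope at infinity is $e^{-2I(X;W)}$. We show that each new filter section lowers $F$ by an amount proportional to its curvature, while the slope at infinity stays fixed. Hence $F$ approaches a straight line, and the two slopes meet.

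*Remark on Capacity.* Any input law of power at most one is the law of $\phi(X)$ for some nondecreasing $\phi$. Place this compander after the filter and apply Proposition 1 to $f(\phi(x),z)$. Since $I(X;W)=I(\phi(X);W)$, every rate below the Shannon capacity of (3) is achievable with Gaussian codebooks and nearest-neighbor decoding. As in [1], the power constraint holds on average over the ensemble.

*Remark on the Two Additions.* Without a filter, past symbols are useless and $D(1)=\mathrm{mmse}(X|W)$. Without decision feedback, the filter is useless. Indeed, $U_0=\sum_kh_kX_k$ with $\sum_kh_k^2=1$, and the $X_k$ are conditionally independent given $\mathbf W$. So $\mathrm{mmse}(U_0|\mathbf W)=\mathrm{mmse}(X|W)$ for every all-pass filter.

## III. An Explicit Equalizer

The equalizer in Proposition 1 is a high-dimensional conditional expectation. For $a$ close to one, a simple recursion suffices.

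Put $d_j=L^{m-j}$ for $1\le j\le m$, and consider

$$P^j_t=\sum_{r\ge0}a^rX_{t+rd_j}.$$

These sums involve future channel inputs, but they are determined by past code symbols. Since $(a-z^{-d})/(1-az^{d})=-z^{-d}$, the transfer function from $U$ to $P^j$ is

$$-\frac{z^{-d_j}}{1-az^{-d_j}}\prod_{i\ne j}G(z^{d_i}).$$

Thus $P_t^j$ is a function of $U_{\le t-d_j}$, and the receiver can use it as a real-valued parity check.

Starting from $T^0_t=\hat X^0_t=0$, compute for $j=1,\dots,m$

$$T^j_t=T^{j-1}_t+\lambda_j\Big(P^j_t-\sum_{r=1}^{L-1}a^r\hat X^{j-1}_{t+rd_j}\Big),\qquad \hat X^j_t=\theta_j(W_t,T^j_t).\tag{7}$$

The equalizer output is

$$V_t=a^{-m}\Big(\frac{T^m_t}{1+\sum_j\lambda_j}-\sum_{k\ge1}h_kU_{t-k}\Big).\tag{8}$$

Because $d_{j-1}=Ld_j$, induction shows that $T_t^j$ uses only $\mathbf W$ and $U_{\le t-d_j}$. So (8) is a valid equalizer. In steady state it takes $O(mL+m^2)$ arithmetic operations and $m$ function evaluations per symbol.

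**Proposition 2.** *Let $L=m^3$ and $a=(1+m)^{-1/(2m)}$, with $m$ larger than an absolute constant. For every channel (3), there are gains $\lambda_j$ and functions $\theta_j$, Lipschitz in their second argument, such that*

$$\frac12\log\frac1{\mathbf E(U_0-V_0)^2}\ \ge\ I(\sqrt mX+N;W)-\frac{(\log m)^3}{\sqrt m}.$$

Supplementary Material C specifies the gains and the functions. Each $\theta_j$ is either linear or a clipped and smoothed scalar posterior mean. The analysis is a state evolution in the spirit of approximate message passing [17]. Here the required independence comes from the deterministic delays $d_j$.

## IV. Channels with Transmit-Side Distortion

Let $W=f_o(f_i(X)+Z)$, where $f_i$ is $\Lambda$-Lipschitz and $f_o$ is arbitrary. With $T=\sqrt\Gamma X+N$,

$$I(X;W)-I_\Gamma=I(X;W|T)\le\frac{\mathbf E\,\mathrm{var}(f_i(X)|T)}{2\sigma^2}\le\frac{\Lambda^2\,\mathrm{SNR}}{2\Gamma}.\tag{9}$$

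Taking $\Gamma=e^{cL/3}$ in (6) and renaming $c$ gives

$$I(X;W)-I_{\rm GMI}(H)\le C(1+\Lambda^2\,\mathrm{SNR})\,e^{-cL}.$$

At fixed SNR, a gap of $\epsilon$ therefore needs $O(\log^3(1/\epsilon))$ sections. The filter order is less than $L^m$, which is quasi-polynomial in $1/\epsilon$. By (9) and Proposition 2, the explicit equalizer reaches the same gap with $m=O(\epsilon^{-2}\log^6(1/\epsilon))$.

*Example: Clipping.* Let $W=f_i(X)+Z$ with $f_i$ a soft limiter. The Bussgang rate (1) stays bounded as $\mathrm{SNR}\to\infty$. The rate $I(X;W)$ is unbounded, because the law of $f_i(X)$ has a continuous part.

*Example: Square law.* For $W=X^2+Z$, the rates of [1] and [3] are zero. By Jensen's inequality, (2) is at most $-\frac12\mathbf E\log X^2<0.64$ nats at every SNR. Again $I(X;W)\to\infty$, so the improvement over (2) can be arbitrarily large.

## V. Channels with Output Quantization

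Let $W$ be the output of a quantizer with interval cells, applied to $X+Z$. The posterior laws are then log-concave, and fewer sections suffice. With $a=1/\sqrt2$ and only $m=L$ sections,

$$I(X;W)-I_{\rm GMI}(H)\le C(1+\mathrm{SNR})^2e^{-cL},\tag{10}$$

uniformly over all such quantizers. This is proved at the end of Supplementary Material B.

*Example: Binary symmetric quantization.* Here $\mathrm{var}(X|W)$ is constant, so (2) equals (1) and the receivers of [3], [4] gain nothing. Our rate is

$$I(X;W)=1-\mathbf E\,H_2\big(Q(|X|\sqrt{\mathrm{SNR}})\big)\ \text{bits},$$

where $H_2$ is the binary entropy and $Q$ the Gaussian tail function.

*Example: Multi-bit quantization.* The table gives high-SNR limits in bits per channel use. The first row is computed from the optimized quantizers of [1]. The second uses equiprobable cells and meets the upper bound set by the number of levels.

| Number of levels | 2 | 4 | 8 | 16 |
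|---|---|---|---|---|
| GMI of [1] | 0.73 | 1.54 | 2.43 | 3.36 |
| Limit in Proposition 1 | 1 | 2 | 3 | 4 |

## VI. Super-Nyquist Sampling and Other Channels with Memory

Now let

$$W_t=f\big((X_{t+k},Z_{t+k})_{k\in\mathbb Z}\big)\tag{11}$$

for a measurable $f$. As in [1], the input continues as an i.i.d. Gaussian sequence before and after the transmission.

This model includes the oversampled channel of [1], with any pulse, sampling factor and output distortion. In that case $W_t$ collects the samples of one symbol interval, and the $Z_t$ are the Nyquist samples of the bandlimited noise.

By the chain rule, the Gaussian-input information rate is

$$\bar I=\lim_{n\to\infty}\frac1nI(X_1^n;\mathbf W)=I(X_0;\mathbf W,X_{<0}).$$

**Proposition 3.** *For every channel (11), every rate below $\bar I$ is achievable by interleaving finitely many copies of the scheme of Section II.*

The proof is in Supplementary Material D. For comparison, the super-Nyquist GMI in [1, Proposition 2] comes from a linear estimate of $X_0$, and is therefore at most $I(X_0;\mathbf W)\le\bar I$.

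## VII. Conclusions

Gaussian codebooks and nearest-neighbor decoding need not lose any rate under transceiver distortion. An all-pass filter and decision feedback recover the whole Gaussian-input mutual information, and a compander then gives the capacity.

These results concern the system with the filter and the equalizer. They do not determine the mismatch capacity of the nearest-neighbor rule applied to the raw output. The constructions are also asymptotic: Proposition 1 has quasi-polynomial filter order but supplies no efficient equalizer, while Proposition 2 has an efficient equalizer but exponential order. We do not know whether polynomial order and polynomial computation can be obtained together.

## Supplementary Material

### A. Derivation of the GMI in (4)

Let $0<R<I_{\rm GMI}(H)$. By martingale convergence and clipping, there is a bounded equalizer with error below $e^{-2R}$ that uses only $W_{t-\nu}^{t+\nu}$ and $U_{t-\nu}^{t-1}$, for some $\nu$. Rescale it so that $\mathbf E[UV]=\mathbf E[V^2]=:\Delta$. This does not increase the error, which becomes $1-\Delta\in(0,e^{-2R})$.

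Put $\nu$ pilots at the start of each frame and after the last frame. Draw the initial filter state from its stationary law. The pilots and this state are part of the random code.

It suffices to bound the error probability of each codeword when the equalizer is given the true past, since the first error is the same in both systems. The pairs $(U_t,V_t)$ at the positions of one codeword form a stationary ergodic sequence, independent of its competitors. The normalized metric of the true codeword therefore tends to $\Delta(1-\Delta)$, and the empirical mean of $V_t^2$ tends to $\Delta$.

As in [1], apply Chernoff's bound to a competitor, using

$$\mathbf E\exp\Big(-\frac{(v-\Delta N)^2}{2\Delta(1-\Delta)}\Big)=\sqrt{1-\Delta}\;e^{-v^2/(2\Delta)}.$$

Outside an event of vanishing probability, a given competitor wins with conditional probability at most $(1-\Delta)^{n/2}e^{o(n)}$. The union bound shows that the rate $RK/(K+\nu)$ is achievable. Now let $K\to\infty$.

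The same argument covers the equalizer of Proposition 2. Its nonlinearities are Lipschitz, so discarding the remote past changes its error arbitrarily little.

Over the ensemble, the channel inputs are i.i.d. Gaussian. The information between the messages and the outputs, given the code, is thus at most $I(X;W)$ per channel use. Fano's inequality gives the upper bound in (6).

### B. Derivation of Proposition 1

For a Gaussian vector $\mathbf B$ and arbitrary side information $O$, write

$$\iota(\mathbf B)=I(\mathbf B;\mathbf B+\mathbf N\mid O).$$

Let $\Omega$ be the conditional covariance of $\mathbf B$ given $O$ and the observations $\sqrt{\gamma_i}B_i+N_i$. We use three standard facts. All moments involved are finite, because $\mathbf B$ is Gaussian before conditioning.

- **(F1)** The derivative of $\iota((\sqrt{\gamma_i}B_i)_i)$ with respect to $\gamma_i$ is $\frac12\mathbf E\Omega_{ii}$ [18], [19].
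- **(F2)** Realize the $i$-th observation as a Brownian motion with drift $B_i$, run to time $\gamma_i$. Then $d\Omega_{kl}=-\Omega_{ki}\Omega_{il}\,d\gamma_i+d(\text{martingale})$. This is the filtering equation [20], also used in stochastic localization [21].
- **(F3)** In $L^2$ norms, $|\iota(\mathbf B)-\iota(\mathbf B')|\le\|\mathbf B-\mathbf B'\|\max\{\|\mathbf B\|,\|\mathbf B'\|\}$. Indeed, by [19], the derivative of $\iota$ along $\mathbf B_s=\mathbf B+s(\mathbf B'-\mathbf B)$ is $\mathbf E\,\mathrm{tr}\,\mathrm{Cov}(\mathbf B_s,\mathbf B'-\mathbf B\mid O,\mathbf B_s+\mathbf N)$.

We may assume that $L$ is large, since $I_\Gamma\le\Gamma$ and $C$ can be increased.

**Step 1: Smoothing.** Put $\tilde U_t=(\sqrt\Gamma U_t+N_t)/\sqrt{1+\Gamma}$ and $\tilde X=H\tilde U$. The pairs $(\tilde X_t,W_t)$ are i.i.d., with mutual information $I_\Gamma$. The channel from $\tilde X_t$ to $W_t$ factors through $X_t$, that is, through an additive Gaussian channel of SNR $\Gamma$. Its equalization error is at least

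$$\mathrm{mmse}(\tilde U_0\mid\mathbf W,U_{<0},N_{<0})=\frac{\Gamma D(H)+1}{\Gamma+1}\ge D(H).$$

We may therefore assume that $W_t$ is generated memorylessly from $Y_t=\sqrt\Gamma X_t+Z'_t$, where $Z'$ is standard white Gaussian noise. With $I=I(X;W)$ and $\beta=e^{-2I}\ge1/(1+\Gamma)$, we must show that

$$\tfrac12\log(D(H)/\beta)\le C\Gamma^2e^{-cL}.\tag{12}$$

Write $O=(\mathbf W,U_{<0})$. Since $Y=H(\sqrt\Gamma U+Z'')$ with $Z''=H^{-1}Z'$ white, we have the Markov chain

$$U_0\ \to\ \sqrt\Gamma U_0+Z''_0\ \to\ O.\tag{13}$$

**Step 2: Conservation of information.** Let $b=\sqrt{1-a^2}$. A section $G(z^d)$ with input $u$ and output $x$ is realized by

$$x_t=au_t+bs_t,\qquad s_{t+d}=as_t-bu_t.\tag{14}$$

Any cascade of sections therefore has a finite-dimensional state $\Sigma_t$ for which $(U_t,\Sigma_t)\mapsto(X_t,\Sigma_{t+1})$ is orthogonal. The stationary state is standard Gaussian and is a function of $U_{<t}$.

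Given $\Sigma_0$, the past $(U_{<0},W_{<0})$ is independent of $(U_{\ge0},W_{\ge0})$. Also, $(X_0,W_0)$ is independent of $(\Sigma_1,W_{\ge1})$. By stationarity,

$$\begin{aligned}I(U_0;O)&=I(U_0,\Sigma_0;W_{\ge0})-I(\Sigma_0;W_{\ge0})\\&=I(X_0;W_0)+I(\Sigma_1;W_{\ge1})-I(\Sigma_0;W_{\ge0})=I.\end{aligned}\tag{15}$$

The subtracted term is finite. The zero-input response has energy at most $|\Sigma_0|^2$, so that term is at most $I(\Sigma_0;Y_{\ge0}\mid U_{\ge0})\le\frac\Gamma2\mathbf E|\Sigma_0|^2$.

**Step 3: The concave profile.** For the filter $H_j(z)=\prod_{i<j}G(z^{L^i})$, let $T=\sqrt\gamma U_0+N$ and define

$$\kappa_j(\gamma)=I(U_0;T\mid O),\qquad F_j=e^{2\kappa_j},\qquad \mathcal V_j(\gamma)=\mathrm{Var}\big[\mathrm{var}(U_0\mid O,T)\big].$$

By (F1) and (F2),

$$F_j(0)=1,\qquad F_j'(0)=D(H_j),\qquad F_j''=-\mathcal V_jF_j.\tag{16}$$

The function $F_j$ is nondecreasing and at most $1+\gamma$. Moreover $\mathcal V_j\le3\min\{1,\gamma^{-2}\}$, because the posterior variance is at most the conditional mean of $U_0^2$, and also at most that of $N^2/\gamma$.

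By (15),

$$\kappa_j=\tfrac12\log(1+\gamma)-I+I(U_0;O\mid T).$$

By (13), the last term lies between $0$ and $\frac12\log(1+\Gamma/(1+\gamma))$. Hence $\beta(1+\gamma)\le F_j\le\beta(1+\gamma+\Gamma)$.

The function $\psi_j(\gamma)=F_j(\gamma)-1-\beta\gamma$ is thus bounded and concave on $[0,\infty)$, and so nondecreasing. It follows that

$$0\le\psi_j\le\min\{\gamma,\Gamma\},\qquad \psi_j'\le\Gamma/\gamma,\qquad \Phi_j:=\int_0^\infty\frac{\psi_j(\gamma)}{\gamma^{3/2}}\,d\gamma\le4\sqrt\Gamma.\tag{17}$$

**Step 4: The effect of one section.** With $q=1+1/L$, we claim that

$$\kappa_{j+1}(\gamma)\le\kappa_j(\gamma)-\frac c{L^2}\Big(\frac\gamma q\Big)^2\mathcal V_j\Big(\frac\gamma q\Big)+C\gamma(1+\gamma)^2e^{-L/8}.\tag{18}$$

We have $H_{j+1}(z)=H_j(z^L)G(z)$. Let $A=GU$, which is white. The filter $H_j(z^L)$ acts separately on the residue classes modulo $L$. For $0\le r<L$, put

$$O_r=\big((W_{r+iL})_{i\in\mathbb Z},\ (A_{r+iL})_{i<0}\big).$$

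The pairs $(A_r,O_r)$ are independent copies of the pair $(U_0,O)$ for the filter $H_j$. In this step, $\iota$ is conditioned on $\mathbf O=(O_0,\dots,O_{L-1})=(\mathbf W,A_{<0})$.

Since $a=b$, inverting (14) gives

$$U_0=a(A_0-s_1),\qquad s_0=a(A_0+s_1),\qquad s_1=\sum_{r\ge1}a^rA_r.$$

Both $\mathbf O$ and $s_0$ are functions of $(\mathbf W,U_{<0})$. Because conditioning reduces differential entropy,

$$\kappa_{j+1}(\gamma)\le\iota(\sqrt\gamma U_0,\sqrt{q\gamma}\,s_0)-\iota(\sqrt{q\gamma}\,s_0).$$

Truncate $s_1$ to $\bar s=\sum_{r=1}^{L-1}a^rA_r$, and set

$$B_1=a(A_0-\bar s),\qquad B_2=a(A_0+\bar s),\qquad J(\gamma_1,\gamma_2)=\iota(\sqrt{\gamma_1}B_1,\sqrt{\gamma_2}B_2).$$

By (F3),

$$\kappa_{j+1}(\gamma)\le J(\gamma,q\gamma)-J(0,q\gamma)+C\gamma a^L.$$

Rotational invariance of the noise and independence give $J(\gamma,\gamma)=\kappa_j(\gamma)+\iota(\sqrt\gamma\,\bar s)$. The variable $B_2-a^LA_{L-1}$ is a copy of $\bar s$ built from the pairs $0,\dots,L-2$. So (F3) gives $J(0,\gamma)\ge\iota(\sqrt\gamma\,\bar s)-C\gamma a^L$.

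By (F1) and (F2), $\partial_1\partial_2J=-\Xi/2$, where $\Xi(\gamma_1,\gamma_2)=\mathbf E\Omega_{12}^2$. Combining these statements,

$$\kappa_{j+1}(\gamma)\le\kappa_j(\gamma)-\frac12\int_0^\gamma\!\!\int_\gamma^{q\gamma}\Xi\,d\gamma_2\,d\gamma_1+C\gamma a^L.\tag{19}$$

It remains to bound $\Xi$ from below. When $\gamma_1=\gamma_2$, the observations are equivalent to separate observations of $A_0$ and $\bar s$. Then $\Omega_{12}$ is half the difference of their posterior variances, which are independent. Hence

$$\Xi(\gamma,\gamma)\ge\mathcal V_j(\gamma)/4.$$

To move off the diagonal, apply Itô's formula to $\Omega_{12}^2$ and drop the nonnegative quadratic variation. By (F2),

$$\partial_i\Xi\ge-2\,\mathbf E[\Omega_{ii}\Omega_{12}^2].\tag{20}$$

The variable $\gamma_i\Omega_{ii}$ is at most a conditional mean of $N_i^2$. So $\mathbf Ee^{\gamma_i\Omega_{ii}/4}\le\sqrt2$, and $\Pr[\gamma_i\Omega_{ii}>L]\le\sqrt2e^{-L/4}$. Also $\mathbf E[\Omega_{ii}^2\Omega_{12}^4]\le C$. Splitting (20) on this event and using Cauchy–Schwarz,

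$$\partial_i\Xi\ge-\frac{2L}{\gamma_i}\,\Xi-Ce^{-L/8}.$$

Start at $(\gamma/q,\gamma/q)$ and increase one coordinate at a time. For $\gamma_1,\gamma_2\in[\gamma/q,q\gamma]$, Grönwall's inequality yields

$$\Xi(\gamma_1,\gamma_2)\ge\tfrac14q^{-8L}\,\mathcal V_j(\gamma/q)-C\gamma e^{-L/8},$$

and $q^{-8L}\ge e^{-8}$. The rectangle $[\gamma/q,\gamma]\times[\gamma,q\gamma]$ has area $\gamma^2/(qL^2)$. Restricting the integral in (19) to it proves (18).

**Step 5: Contraction.** Let $\bar\gamma=e^{L/32}$. For $\gamma\le\bar\gamma$ and large $L$, both correction terms in (18) are at most one in absolute value. Exponentiate, and use (16) together with $F_j(\gamma/q)\le F_j(\gamma)\le1+\gamma$. This gives

$$\psi_{j+1}(\gamma)\le\psi_j(\gamma)+\frac c{L^2}\Big(\frac\gamma q\Big)^2\psi_j''\Big(\frac\gamma q\Big)+C\gamma(1+\gamma)^3e^{-L/8}.\tag{21}$$

Two integrations by parts and (17) give, for $y>0$,

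$$-\int_0^y\!\sqrt\gamma\,\psi_j''\,d\gamma=-\sqrt y\,\psi_j'(y)+\frac{\psi_j(y)}{2\sqrt y}+\frac14\int_0^y\frac{\psi_j}{\gamma^{3/2}}\,d\gamma\ \ge\ \frac{\Phi_j}4-\frac{2\Gamma}{\sqrt y}.$$

Integrate (21) against $\gamma^{-3/2}$ on $[0,\bar\gamma]$, and use this bound with $y=\bar\gamma/q$. The part of $\Phi_{j+1}$ beyond $\bar\gamma$ is at most $2\Gamma/\sqrt{\bar\gamma}$. Since $\bar\gamma^{7/2}e^{-L/8}=\bar\gamma^{-1/2}=e^{-L/64}$, we obtain

$$\Phi_{j+1}\le(1-cL^{-2})\Phi_j+C\Gamma e^{-L/64}.\tag{22}$$

After $m=L^3$ steps, $\Phi_m\le C\Gamma e^{-cL}$.

Finally, let $u=D(H)-\beta=\psi_m'(0)\in[0,1]$. Since $\psi_m''\ge-6$ on $[0,1]$, we have $\psi_m(\gamma)\ge u\gamma/2$ on $[0,u/6]$. Hence $\Phi_m\ge u^{3/2}/\sqrt6$. Therefore

$$\tfrac12\log(D(H)/\beta)\le\tfrac12(1+\Gamma)u\le C\Gamma^2e^{-cL},$$

which is (12). ∎

**Derivation of (10).** The quantized channel already has the form assumed in Step 1, with $\Gamma=1+\mathrm{SNR}$. Given $A_{<0}$ and finitely many outputs, the law of $(B_1,B_2)$ is a linear image of a Gaussian law restricted to a polyhedron. It is therefore log-concave, and so is its weak limit, the law given $\mathbf O$.

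The Brascamp–Lieb inequality [22] says that a log-concave law, reweighted by a Gaussian density with precision matrix $P$, has covariance at most $P^{-1}$. Thus $\gamma_i\Omega_{ii}\le1$, and (20) becomes $\partial_i\Xi\ge-2\Xi/\gamma_i$. We may then take $q=2$ in Step 4. The factor $L^{-2}$ disappears from (18) and (22), so $m=L$ steps suffice. ∎

### C. Derivation of Proposition 2

**Step 1: Parameters.** Put

$$\delta=a^{-2}-1\sim\frac{\log m}m,\qquad \varepsilon=\frac{(\log m)^2}{\sqrt m},\qquad \alpha=2\sqrt{\log m}.$$

Let $M(\gamma)=\mathrm{mmse}(X\mid W,\sqrt\gamma X+N)$. By (F1),

$$2I_\gamma=\log(1+\gamma)-\int_0^\gamma M.\tag{23}$$

Define the nonincreasing function

$$v(\gamma)=\min\Big\{\frac1{1+\gamma},\ M(\gamma)+\frac\varepsilon{\sqrt{\gamma(1+\gamma)}}\Big\},\qquad v(0)=1.$$

Starting from $\gamma_0=0$, set

$$\lambda_j=\frac\delta{v(\gamma_{j-1})},\qquad\gamma_j=\gamma_{j-1}+\lambda_j,\qquad p_j=1+\gamma_j,\qquad u_j=p_jv(\gamma_j).$$

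For large $m$, we have $\varepsilon\le u_j\le1$ and $1+\delta\le p_j/p_{j-1}\le2$.

**Step 2: Independence.** First replace $P_t^j$ in (7) by its partial sum over $r<L$. Writing $E^j_t=X_t-\hat X^j_t$, we obtain

$$T_t^j=\gamma_jX_t+S_t^j,\qquad S_t^j=\sum_{i\le j}\sum_{r=1}^{L-1}\lambda_ia^rE^{i-1}_{t+rd_i}.$$

The variable $E^j_t$ depends only on the pairs $(X_s,W_s)$ with $s=t+\sum_{i\le j}r_id_i$ and $0\le r_i<L$. Base-$L$ expansions are unique. So the summands of $S_t^j$ are independent of one another and of $(X_t,W_t)$.

**Step 3: The functions $\theta_j$.** We construct $\theta_j$, with Lipschitz constant at most $m^2/p_j$, so that

$$\mathbf EE^j=0,\qquad p_j\mathbf E|E^j|^2\le u_j,\qquad p_j^{3/2}\mathbf E|E^j|^3\le32\alpha u_j.\tag{24}$$

This holds for $j=0$. Assume it for all indices below $j$, and drop the index $j$. Since $\sum_{r\ge1}a^{3r}\le\sum_{r\ge1}a^{2r}=1/\delta$, the sum $S$ is centered with variance at most $\gamma$. The third absolute moments of its summands total at most

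$$\sum_{i\le j}\lambda_i\frac{32\alpha\delta\sqrt{p_{i-1}}}{u_{i-1}}\le\ell\gamma^{3/2},\qquad \ell:=\frac{32\alpha\delta}\varepsilon\sqrt{\frac p\gamma}.$$

If $u=1$, take $\theta(w,\tau)=\tau/p$. Then $E=(X-S)/p$. The first two conditions in (24) are immediate, and the third follows for large $m$ from Rosenthal's inequality.

Otherwise $u=pM(\gamma)+\varepsilon\sqrt{p/\gamma}$. Let

$$\eta(w,\tau)=\mathbf E[X\mid W=w,\ \gamma X+\sqrt\gamma N=\tau].$$

This is nondecreasing in $\tau$, its derivative being a posterior variance. Clip it to the interval $\tau/p\pm\alpha/\sqrt p$, and call the result $\bar\eta$. It is still nondecreasing.

Choose $s$ so that $S'=S+sN$ has variance $\gamma(1+1/m)$. Then $s^2\ge\gamma/m$. Put

$$e=\sqrt p\,\big(X-\bar\eta(W,\gamma X+S')\big),\qquad \xi=(X-S')/\sqrt p,$$

so that $|e-\xi|\le\alpha$.

If $S'$ were $\mathcal N(0,\gamma)$, then $\xi$ would be standard Gaussian, and $\sqrt p(\eta-\tau/p)$ would be its posterior mean. Orthogonality and Jensen's inequality would then give

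$$\mathbf Ee^2\le pM+\mathbf E(|\xi|-\alpha)_+^2\le pM+C/m.$$

By the Berry–Esseen theorem, the actual law of $S'$ is within $C(\ell+1/m)$ of $\mathcal N(0,\gamma)$ in Kolmogorov distance. For fixed $(X,W)$, the variable $e$ is monotone in $S'$, so the sublevel sets of $e^2$ are intervals. Hence

$$\mathbf E\min\{e^2,9\alpha^2\}\le pM+C\alpha^2(\ell+1/m).$$

On $\{|e|>3\alpha\}$ we have $|e|\le3(|\xi|-\alpha)$. The function $(|x|-\alpha)_+^3$ has a 6-Lipschitz second derivative. Lindeberg's replacement, comparing $\xi$ with a centered Gaussian of variance at most 2, therefore gives

$$\mathbf E\big[|e|^3;\,|e|>3\alpha\big]\le27\,\mathbf E(|\xi|-\alpha)_+^3\le C(\ell+1/m).$$

Since $\alpha^3\delta=o(\varepsilon^2)$, we have $C\alpha^2(\ell+1/m)\le\varepsilon\sqrt{p/\gamma}$ for large $m$. Thus $\mathbf Ee^2\le u$ and $\mathbf E|e|^3\le4\alpha u$.

Now let $\theta(w,\tau)$ be $\mathbf E\,\bar\eta(w,\tau+sN)$, plus the constant that centers the error. Averaging over $N$ increases neither moment. Centering does not increase the second moment, and multiplies the third by at most 8. This proves (24).

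Gaussian smoothing makes $\theta$ Lipschitz with constant at most $1/p+\alpha/(s\sqrt p)$. This is at most $m^2/p$, because $\gamma/p\ge\delta/(1+\delta)\ge1/m$.

**Step 4: Restoring the tails.** The omitted part of $P_t^j$ has $L^2$ norm $a^L/\sqrt{1-a^2}\le\sqrt m(1+m)^{-m^2/2}$. Let $x_j$ be the $L^2$ distance between the true and truncated versions of $T^j_t/p_j$. By (7), the Lipschitz bound and $\lambda_j\le p_j$,

$$x_j\le(1+m^5)x_{j-1}+\sqrt m(1+m)^{-m^2/2}.$$

As $p_m\le2^m$, this gives $x_m\le p_m^{-1/2}/m$ for large $m$.

In the truncated system, $\mathbf E(X-T^m/p_m)^2\le1/p_m$. Since $h_0=a^m$, equation (8) gives

$$\mathbf E(U_0-V_0)^2\le(1+1/m)^2e^{-\Psi_m},\qquad\Psi_j:=\log p_j-j\log(1+\delta).\tag{25}$$

**Step 5: Summation.** The sequence $\Psi_j$ is nondecreasing, and $p_m\ge(1+\delta)^m=1+m$. Let $k$ be the first index with $\gamma_k\ge m$, so that $p_k\le2(1+m)$. Monotonicity of $v$ and the inequality $1-x\le\log(1/x)$ give

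$$\delta=\lambda_jv(\gamma_{j-1})\le\int_{\gamma_{j-1}}^{\gamma_j}v+\delta\log\frac{v(\gamma_{j-1})}{v(\gamma_j)}.$$

Summing over $j\le k$,

$$k\delta\le\int_0^{\gamma_k}M+\varepsilon\log(4p_k)+\delta\log(p_k/\varepsilon).$$

With (23), this yields

$$\Psi_m\ge\Psi_k\ge2I_{\gamma_k}-(1+o(1))\frac{(\log m)^3}{\sqrt m},$$

uniformly over channels. Since $\gamma_k\ge m$, substitution into (25) completes the proof. ∎

### D. Derivation of Proposition 3

Fix $0<R<\bar I$. Choose $k$ and a finite-valued function $Y_0$ of $(W_{-k}^k,X_{-k}^{-1})$ such that $I(X_0;Y_0)>R$. Let $Y_t$ denote its shifts. Apply Proposition 1 to the memoryless channel with the law of $(X_0,Y_0)$. This gives a filter and a bounded finite-window equalizer with error below $e^{-2R}$.

Split time into $P$ residue classes, each driven by an independent copy of the transmitter. The first $k$ classes carry known symbols. Decode the others in order. When a class is reached, the channel inputs of the preceding $k$ classes are known, so its variables $Y_t$ can be computed.

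It remains to check that the equalizer works on $(X_{tP},Y_{tP})_t$ for large $P$. Define $Y_t^*$ by recomputing $Y_{tP}$ after replacing every $(X_s,Z_s)$ with $|s-tP|\ge P/2$ by a fresh copy, independently for each $t$. The pairs $(X_{tP},Y_t^*)$ are i.i.d. with the law of $(X_0,Y_0)$. The code symbols of the class are the inverse filter applied to $(X_{tP})_t$. So, with $Y^*$ in place of $Y$, the system is exactly the memoryless one.

The finite-valued variable $Y_0$ can be approximated in probability by functions of finitely many coordinates. Hence $\Pr[Y_t^*\ne Y_{tP}]\to0$ as $P\to\infty$. The equalizer is bounded and uses finitely many outputs, so its error stays below $e^{-2R}$ for large $P$.

All sequences involved are stationary functions of i.i.d. sequences, and are therefore ergodic. Supplementary Material A now applies to each class. The remaining overhead $k/P$ tends to zero. ∎
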